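\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kgot}{\mathfrak{k}}
\newcommand{\ggot}{\mathfrak{g}}
\newcommand{\tgot}{\mathfrak{t}}
\newcommand{\bgot}{\mathfrak{b}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\quot}{/\hspace{-0.5ex}/}

\begin{document}

\title{Convexity and a Brunn--Minkowski inequality for\\ moment maps in a complete K\"ahler framework}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a compact connected Lie group act in a Hamiltonian way on a K\"ahler manifold which is complete, or whose moment map is proper. Let $X$ be an irreducible analytic subset invariant under a Borel subalgebra. We show that the moment image of $X$ meets the Weyl chamber in a convex set, without assuming that the complexified group acts. On this set, the volumes of the reduced spaces of $X$ satisfy the Brunn--Minkowski inequality. Conversely, every positive concave function on an open convex subset of the chamber arises in this way. These results extend and strengthen the convexity theorem of Paradan and Ressayre.
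\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let a compact connected Lie group $K$ act on a K\"ahler manifold $N$, with moment map $\Phi$. A subset $X\subset N$ determines a family of reduced spaces indexed by the Weyl chamber $\tgot^*_+$: the space $X_\mu$ is the image of $X\cap\Phi^{-1}(\mu)$ in $N_\mu:=\Phi^{-1}(\mu)/K_\mu$. The moment set
$$
\Delta(X):=\Phi(X)\cap\tgot^*_+
$$
records which members of this family are non-empty. Paradan and Ressayre \cite[Theorem~A]{PR} proved that $\Delta(X)$ is closed and convex when $X$ is an irreducible analytic subset of $V\times M$ stable under a Borel subgroup $B$ of $G=K_\C$. Here $V$ is a $G$-module and $M$ is compact.

This article goes beyond their theorem in two respects. First, we replace $V\times M$ by any complete K\"ahler manifold, and we do not ask that $G$ acts on it. For instance, $N$ may be a bounded domain with a complete invariant K\"ahler metric, on which every holomorphic action of $G$ is trivial. Second, we show that the \emph{size} of $X_\mu$ varies concavely with $\mu$.

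We need two definitions. We say that $N$ is \emph{$\Phi$-complete} if there is a smooth $K$-invariant function $r:N\to[0,\infty)$ such that
\begin{equation}\label{eq:complete}
|dr|\leq 1\qquad\text{and}\qquad (r,\Phi):N\to\R\times\kgot^*\ \text{ is proper.}
\end{equation}
This holds when the metric is complete (smooth out a distance function and average it over $K$), hence for $V\times M$. It also holds when $\Phi$ is proper, with $r=0$.

The space $N_\mu$ is partitioned by orbit types into symplectic strata \cite{SL}, whose forms we all denote by $\omega_\mu$. For an integer $d\geq1$ we put
$$
\vol_d(X_\mu):=\sup_S\int_S\frac{\omega_\mu^d}{d!}\ \in[0,+\infty].
$$
The supremum is over the $2d$-dimensional symplectic submanifolds $S$ of a stratum that are contained in $X_\mu$; they may be empty, non-closed or disconnected. For the sets $X$ considered below, a non-empty $X_\mu$ turns out to be an irreducible complex space, and $\vol_d(X_\mu)$ is its usual K\"ahler volume when $d=\dim_\C X_\mu$.

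The article is organized as follows.

In Section~\ref{sec:volumes}, no group is involved. We prove a Brunn--Minkowski inequality on singular K\"ahler spaces which are complete but not compact.

In Section~\ref{sec:semistability}, we assume that $G$ acts. We show that $\Phi$-completeness forces each non-empty semistable subset of $X$ to be connected and of full measure. We then compare the reduced forms at three aligned points of the chamber.

In Section~\ref{sec:complexification}, we remove this assumption. We show that the complex structure of a $\Phi$-complete manifold can be changed so that $G$ acts, while the symplectic form, the moment map and the spaces $X_\mu$ stay the same.

Section~\ref{sec:convexity} contains the proofs of the three theorems below. The first one is the main result.

\bigskip

{\bf Theorem A.} \ {\em Let $N$ be a $\Phi$-complete K\"ahler Hamiltonian $K$-manifold, and let $X\subset N$ be an irreducible analytic subset invariant under the Lie algebra $\bgot$ of $B$. Then
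\begin{enumerate}
\item $\Delta(X)$ is convex;
\item for every $d\geq 1$, the function $\mu\mapsto\vol_d(X_\mu)^{1/d}$ is concave on $\Delta(X)$.
\end{enumerate}}

The concavity holds on all of $\Delta(X)$, including singular values of $\Phi$ and walls of the chamber. It is not assumed that the reduced spaces are compact or that the K\"ahler class is integral. The theorem of Paradan and Ressayre, closedness included, is recovered in Corollary~\ref{coro:VM}.

The next result shows that, over open sets, nothing can be added to the conclusion of Theorem A. In particular, the exponent $1/d$ is optimal and $\Delta(X)$ need not be closed.

\bigskip

{\bf Theorem B.} \ {\em Let $\Delta\subset\tgot^*_+$ be a non-empty convex set, open in $\tgot^*$. Let $f:\Delta\to(0,\infty)$ be concave and let $d\geq1$. There is a complete K\"ahler Hamiltonian $K$-manifold $N$ such that $\Delta(N)=\Delta$ and $\vol_d(N_\mu)^{1/d}=f(\mu)$ for all $\mu\in\Delta$.}

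\bigskip

Let $\Phi_+(x)$ be the point where the orbit $K\Phi(x)$ meets $\tgot^*_+$. The Duistermaat--Heckman measure is the image under $\Phi_+$ of the Riemannian volume $\Vol$.

\bigskip

{\bf Theorem C.} \ {\em Let $N$ be $\Phi$-complete, of complex dimension $n$. Its Duistermaat--Heckman measure has a log-concave density $\Delta(N)\to[0,+\infty]$, and for every $\mu_0\in\Delta(N)$ the function
$$
R\longmapsto R^{-n}\,\Vol\big\{\,|\Phi_+-\mu_0|\leq R\,\big\}
$$
is non-increasing. In particular, if $\Phi$ is proper then $\Vol\{|\Phi|\leq R\}=O(R^n)$ as $R\to\infty$.}

\bigskip

The first assertion of Theorem C extends the log-concavity theorems of Graham \cite{Gr} for compact K\"ahler manifolds and of Okounkov \cite{Ok} for projective varieties.

\subsection*{Notation}

We fix a maximal torus $T\subset K$ and identify $\kgot^*$ with $\kgot$ through an invariant scalar product. The Borel subgroup $B\supset T$ is the one attached to the chamber $\tgot^*_+$. We have $G=KB$ and $K\cap B=T$.

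A \emph{K\"ahler Hamiltonian $K$-manifold} is a connected K\"ahler manifold $(N,\omega,J)$, with an action of $K$ by holomorphic isometries and an equivariant map $\Phi:N\to\kgot^*$ such that $d\langle\Phi,\xi\rangle=\omega(\xi_N,\cdot)$. This is the sign convention of \cite{PR}. We call $N$ a \emph{$G$-manifold} when the action extends to a holomorphic action of $G$. In any case, $\xi+i\eta\in\ggot$ acts by the vector field $\xi_N+J\eta_N$. A subset is \emph{$\bgot$-invariant} if the local flows of the elements of $\bgot$ preserve it. Analytic subsets are closed.

We set $d^cf=-df\circ J$. Then $|df|\leq 1$ if and only if $df\wedge d^cf\leq\omega$. A function is \emph{$\omega$-psh} if its sum with any local potential of $\omega$ is plurisubharmonic (psh); the constant $-\infty$ is allowed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Volumes in the complete K\"ahler framework}\label{sec:volumes}
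%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, all spaces have complex dimension $d\geq1$. We use the Bedford--Taylor calculus \cite{BT} for locally bounded psh functions. Their Monge--Amp\`ere products are well defined and put no mass on nowhere dense analytic sets. Integration by parts against test functions and the Cauchy--Schwarz inequality are valid for these products.

\subsection{Complete manifolds}

The first lemma is a special case of the non-compact Khovanski\u{\i}--Teissier inequality of X.~Wang \cite{Wa}. It has a short proof, which we include.

\begin{lemma}\label{lem:wang}
Let $\alpha_0,\alpha_1$ be complete K\"ahler forms on a connected manifold $O$. Then
$$
\Big(\int_O(\alpha_0+\alpha_1)^d\Big)^{1/d}\geq\Big(\int_O\alpha_0^d\Big)^{1/d}+\Big(\int_O\alpha_1^d\Big)^{1/d}.
$$
\end{lemma}

\begin{proof}
We may assume that $d\geq2$ and that the left side is finite. Put $\beta=\alpha_1-\alpha_0$. Then $v(s)=\int(\alpha_0+s\beta)^d$ is a polynomial, and it suffices to show that $v^{1/d}$ is concave on $(0,1)$.

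Fix $s\in(0,1)$ and let $\alpha=\alpha_0+s\beta$. This form is complete, has finite volume, and $\beta$ is bounded with respect to it. For a real $(1,1)$-form $\gamma$, put $\Lambda\gamma=\gamma\wedge\alpha^{d-1}/\alpha^d$. Newton's inequality for the eigenvalues of $\gamma$ gives $\gamma^2\wedge\alpha^{d-2}\leq(\Lambda\gamma)^2\alpha^d$. By Stokes' formula, for every $f\in C^\infty_c(O)$,
$$
\int\beta^2\wedge\alpha^{d-2}=\int(\beta+dd^cf)^2\wedge\alpha^{d-2}\leq\int(\Lambda\beta+\Lambda dd^cf)^2\,\alpha^d .
$$
The orthogonal complement in $L^2(\alpha^d)$ of the functions $\Lambda dd^cf$ is the space of square integrable harmonic functions. These are the constants, because $O$ is complete and connected \cite{Ya}. So the infimum over $f$ of the right side is $(\int\beta\wedge\alpha^{d-1})^2/\int\alpha^d$. We obtain $v\,v''\leq\frac{d-1}{d}(v')^2$, that is, $(v^{1/d})''\leq0$.
\end{proof}

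The second lemma says that Monge--Amp\`ere mass cannot be gained at infinity. For compact manifolds, see \cite{WN} for more general monotonicity statements.

\begin{lemma}\label{lem:mass}
Let $(Y,\omega)$ be a complete K\"ahler manifold. Let $\phi$ be an $\omega$-psh function which is bounded above, and smooth on an open set $O$. Then
$$
\int_O(\omega+dd^c\phi)^d\leq\int_Y\omega^d .
$$
\end{lemma}

\begin{proof}
We may assume that the right side is finite. The function $\max(\phi,-c)$ agrees with $\phi$ on $O\cap\{\phi>-c\}$, and these open sets exhaust $O$. So we may also assume that $0\leq\phi\leq L$ for a constant $L$. Put $\omega_\phi=\omega+dd^c\phi$ and $m_k=\int_Y\omega_\phi^k\wedge\omega^{d-k}$. It suffices to show that $m_{k+1}\leq m_k$ whenever $k<d$ and $m_k<\infty$.

Let $S=\omega_\phi^k\wedge\omega^{d-k-1}$. By completeness, there are test functions $0\leq\chi_\epsilon\leq1$, with $|d\chi_\epsilon|\leq\epsilon$, which tend pointwise to $1$ as $\epsilon\to0$. The integral $I_\epsilon=\int\chi_\epsilon^2\,d\phi\wedge d^c\phi\wedge S$ is finite. Since $-\phi\,dd^c\phi\leq L\omega$, we have
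\begin{align*}
I_\epsilon&=-\int\chi_\epsilon^2\,\phi\,dd^c\phi\wedge S-2\int\chi_\epsilon\,\phi\,d\chi_\epsilon\wedge d^c\phi\wedge S\\
&\leq Lm_k+2L\epsilon\sqrt{m_kI_\epsilon}.
\end{align*}
Thus $I_\epsilon$ stays bounded as $\epsilon\to0$. Finally,
$$
\int\chi_\epsilon^2\,\omega_\phi\wedge S\leq m_k-2\int\chi_\epsilon\,d\chi_\epsilon\wedge d^c\phi\wedge S\leq m_k+2\epsilon\sqrt{m_kI_\epsilon},
$$
and Fatou's lemma gives $m_{k+1}\leq m_k$.
\end{proof}

\subsection{Complete spaces}

\begin{definition}\label{def:space}
A \emph{complete K\"ahler space} $(Y,Y',\omega)$ consists of an irreducible reduced complex space $Y$, the complement $Y'\subset Y_{reg}$ of a nowhere dense analytic subset of $Y$, and a K\"ahler form $\omega$ on $Y'$, subject to two conditions.
\begin{enumerate}
\item[(a)] Each point of $Y$ has a neighborhood $D$, with a holomorphic embedding $z:D\to\C^m$ and a continuous function $\rho$, such that $\omega=dd^c\rho\geq dd^c|z|^2$ on $D\cap Y'$.
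\item[(b)] There is a continuous proper function $r:Y\to[0,\infty)$ which is smooth and satisfies $|dr|\leq1$ on $Y'$.
\end{enumerate}
\end{definition}

The manifold $(Y',\omega)$ is usually not complete. The next lemma makes the metric complete along an analytic subset by means of a \emph{bounded} potential. It is a variant of a construction of Demailly \cite{De}, arranged so that it can be localized by cut-off functions.

\begin{lemma}\label{lem:completion}
Let $(Y,Y',\omega)$ be a complete K\"ahler space. Let $Y_1\subset Y$ and $O\subset Y_1\cap Y'$ be open sets such that $A=Y_1\setminus O$ is a nowhere dense analytic subset of $Y_1$. There is a continuous function $\psi:Y\to[0,1]$, which is $\omega$-psh on $Y'$ and smooth on $O$, such that $\omega_\psi=\omega+dd^c\psi$ has the following properties.
\begin{enumerate}
\item On $O$ we have $\omega_\psi\geq\frac12\omega$, and $\int_O\omega_\psi^d\leq\int_{Y'}\omega^d$.
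\item A path $[0,1)\to O$ which has finite $\omega_\psi$-length and stays in a compact subset of $Y_1$ has a limit in $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $Y_1$ by a locally finite family of open sets $D_j\Subset Y_1$ as in (a). We choose them so that $A\cap D_j$ is the zero set of a holomorphic map $f_j$ with $\log|f_j|<-e$. Choose compactly supported functions $\theta_j:D_j\to[0,1]$, smooth in the coordinates $z$, such that the sets $\{\theta_j>0\}$ cover $Y_1$. Put
$$
L_j=\log(-\log|f_j|)>1,\qquad \ell_j=-\log L_j,\qquad \psi_j=\theta_j^2\,e^{\ell_j}.
$$
Extended by zero, $\psi_j$ is a continuous function $Y\to[0,1]$, smooth on $O$.

We compute on $O\cap D_j$ and drop the index $j$. Since $\log|f|$ is psh, we have $-dd^cL\geq dL\wedge d^cL$. Hence
$$
e^{\ell}\,dd^c\ell\ \geq\ -L^{-2}\,dd^cL\ \geq\ d\ell\wedge d^c\ell .
$$
At a point where $\theta>0$, we get
$$
dd^c\psi\geq\psi\,dd^c\log\psi=2e^{\ell}(\theta\,dd^c\theta-d\theta\wedge d^c\theta)+\theta^2e^\ell\,dd^c\ell .
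$$
At a point where $\theta=0$, the function $\psi$ has a minimum, so $dd^c\psi\geq0$. In view of (a), there are constants $C_j>0$ such that
\begin{equation}\label{eq:psi-j}
dd^c\psi_j\geq-C_j\,\omega+\theta_j^2\,d\ell_j\wedge d^c\ell_j\qquad\text{on }O.
\end{equation}
Nowhere dense analytic sets are removable for continuous psh functions, so $\psi_j$ is $C_j\omega$-psh on $Y'$.

Take $\psi=\sum\epsilon_j\psi_j$, where $\epsilon_j>0$, $\sum\epsilon_j\leq1$ and $\sum\epsilon_jC_j\leq\frac12$. The sum converges uniformly on $Y$ and is locally finite on $Y_1$. So $\psi$ has the stated regularity, and $\omega_\psi\geq\frac12\omega$ on $O$.

Let $\psi'$ be a partial sum. On a resolution of singularities of $Y$, the forms $\omega$ and $\omega+dd^c\psi'$ extend to positive currents with continuous local potentials. Their $d$-th powers differ by the $dd^c$ of a compactly supported current, and they do not charge nowhere dense analytic sets. Hence $\int_O(\omega+dd^c\psi')^d\leq\int_{Y'}\omega^d$. Fatou's lemma completes the proof of the first point.

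A path as in the second point has a cluster point $y\in Y_1$. It converges to $y$, because $\omega_\psi\geq\frac12dd^c|z|^2$ near $y$. Choose $j$ with $\theta_j(y)>0$. By (\ref{eq:psi-j}), the function $\ell_j$ has finite variation along the end of the path. Since $\ell_j$ tends to $-\infty$ at $A$, we have $y\notin A$.
\end{proof}

\begin{corollary}\label{coro:mass}
Let $(Y,Y',\omega)$ be a complete K\"ahler space. If $\phi$ is $\omega$-psh and bounded above on $Y'$, and smooth on an open set $O\subset Y'$, then $\int_O(\omega+dd^c\phi)^d\leq\int_{Y'}\omega^d$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:completion} to the pair of open sets $Y$ and $Y'$. By (b), a path of finite length stays in a compact subset of $Y$. So $\omega_\psi$ is complete on $Y'$. Now apply Lemma~\ref{lem:mass} to $\omega_\psi$ and $\phi-\psi$.
\end{proof}

\subsection{A Brunn--Minkowski inequality}

\begin{theorem}\label{theo:BM}
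Let $(Y,Y',\omega)$, $Y_1$ and $O$ be as in Lemma~\ref{lem:completion}, with $O$ connected. Let $\varphi\leq0$ be $\omega$-psh on $Y'$ and smooth on $O$, and suppose that
$$
\omega+dd^c\varphi=\tau_0+\tau_1\qquad\text{on }O,
$$
where $\tau_0,\tau_1$ are smooth closed semipositive $(1,1)$-forms. Suppose also that there is a smooth function $R\geq0$ on $O$, with $dR\wedge d^cR\leq\tau_0+\tau_1$, such that all the sets $\{R-\varphi\leq c\}\subset O$ are relatively compact in $Y_1$. Then
$$
\Big(\int_{Y'}\omega^d\Big)^{1/d}\geq\Big(\int_O\tau_0^d\Big)^{1/d}+\Big(\int_O\tau_1^d\Big)^{1/d}.
$$
\end{theorem}

\begin{proof}
On $(-\infty,0]$, the function $s\mapsto-\log(1-s)$ is convex with slope in $[0,1]$. So $\lambda=-\log(1-\varphi)\leq0$ is $\omega$-psh on $Y'$, and differentiation gives $\omega+dd^c\lambda\geq d\lambda\wedge d^c\lambda$ on $O$. Take $\psi$ from Lemma~\ref{lem:completion} and put $\phi=\frac13(\varphi+\lambda+\psi)$. On $O$, the form $\eta=\omega+dd^c\phi$ satisfies
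$$
3\eta\geq dR\wedge d^cR+d\lambda\wedge d^c\lambda+\omega_\psi .
$$
Along a path of finite $\eta$-length, $R$ and $\lambda$ are bounded, hence so is $R-\varphi$. The path thus stays in a compact subset of $Y_1$, and it has a limit in $O$ by Lemma~\ref{lem:completion}. So $\eta$ is complete.

For $\epsilon>0$, the K\"ahler forms $\tau_0+\epsilon\eta$ and $\tau_1+\epsilon\eta$ are complete. Their sum is
$$
(1+2\epsilon)\Big(\omega+dd^c\,\frac{\varphi+2\epsilon\phi}{1+2\epsilon}\Big).
$$
Lemma~\ref{lem:wang} and Corollary~\ref{coro:mass} give $\sum_i(\int_O\tau_i^d)^{1/d}\leq(1+2\epsilon)(\int_{Y'}\omega^d)^{1/d}$. It remains to let $\epsilon$ tend to $0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Semistability on $\Phi$-complete $G$-manifolds}\label{sec:semistability}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{K\"ahler quotients}

Let $(Z,\omega,\Phi)$ be any K\"ahler Hamiltonian $G$-manifold. Put $Q=\Phi^{-1}(0)/K$ and $Z^{ss}=\{z:\overline{Gz}\cap\Phi^{-1}(0)\neq\emptyset\}$. The following theorem collects results of Heinzner--Loose \cite{HL}, Heinzner--Huckleberry--Loose \cite{HHL}, Sjamaar \cite{Sj} and Heinzner--Huckleberry \cite{HH96}; see \cite{HH99,GH,May} for expositions. It requires no compactness or properness.

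\begin{theorem}\label{theo:quotient}
The set $Z^{ss}$ is open, $Q$ is a reduced complex space, and the orbit map $\Phi^{-1}(0)\to Q$ extends to a $G$-invariant holomorphic map $\pi:Z^{ss}\to Q$. Moreover:
\begin{enumerate}
\item We have $\mathcal O_Q=(\pi_*\mathcal O)^G$, and $\pi$ maps $G$-invariant analytic subsets onto analytic subsets.
\item The orbit type strata $\Sigma$ form a locally finite partition of $Q$ into complex submanifolds, with $\overline\Sigma$ and $\overline\Sigma\setminus\Sigma$ analytic. The reduced form on $\Sigma$ is K\"ahler, and $\Phi^{-1}(0)\cap\pi^{-1}(\Sigma)\to\Sigma$ is a Riemannian submersion. Over $\Sigma$, the map $\pi$ has local holomorphic sections with values in $G\,\Phi^{-1}(0)$.
\item Each point of $Q$ has a neighborhood $D$ for which there is a smooth $K$-invariant function $\rho$ on $\pi^{-1}(D)$ with $\omega=dd^c\rho$ and $\langle\Phi,\xi\rangle=d\rho(J\xi_Z)$, such that $(\pi,\rho):\pi^{-1}(D)\to D\times\R$ is proper. The restriction of $\rho$ to $\Phi^{-1}(0)$ induces a continuous function $\bar\rho$ on $D$. It is the minimum of $\rho$ along the fibers of $\pi$, and on each stratum it is a smooth potential of the reduced form.
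\end{enumerate}
\end{theorem}

The sections in the second point come from the holomorphic slice theorem. The properness in the third point is the Exhaustion Lemma of Heinzner and Huckleberry.

We will use the following consequence of the second point. Let $f:W\to Q$ be holomorphic, with $W$ irreducible. By Baire's theorem, $f^{-1}(\Sigma)$ has an interior point for some stratum $\Sigma$. Then $f(W)\subset\overline\Sigma$, so $W\setminus f^{-1}(\Sigma)$ is a nowhere dense analytic subset. We call $\Sigma$ the \emph{generic stratum} of $f$.

\subsection{Kempf--Ness functions}

The Kempf--Ness function of $Z$ is the smooth function on $Z\times G$ defined by
$$
\Psi(z,ke^{i\xi})=\int_0^1\langle\Phi(e^{is\xi}z),\xi\rangle\,ds,\qquad k\in K,\ \xi\in\kgot .
$$
It satisfies $\Psi(z,hg)=\Psi(gz,h)+\Psi(z,g)$, see \cite{Mu}. We put $u(z)=\inf_{g\in G}\Psi(z,g)$. Then $u\leq0$ and $u(gz)=u(z)-\Psi(z,g)$. The integrand above is non-decreasing in $s$, so $u(z)=0$ if and only if $\Phi(z)=0$.

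\begin{lemma}\label{lem:u}
The function $u$ is $\omega$-psh on $Z$. With the notation of Theorem~\ref{theo:quotient}, we have $u=\bar\rho\circ\pi-\rho$ on $\pi^{-1}(D)$.
\end{lemma}

\begin{proof}
Let $a,\mathrm{pr}:Z\times G\to Z$ be the action and the projection. Consider the $(1,1)$-form $\gamma=a^*\omega-\mathrm{pr}^*\omega-dd^c\Psi$. Let $K$ act on the factor $G$ by left translations. Then $\Psi$ is invariant and $d\Psi(J\xi)=a^*\langle\Phi,\xi\rangle$ for $\xi\in\kgot$. By Cartan's formula, $\iota_\xi dd^c\Psi=a^*d\langle\Phi,\xi\rangle=\iota_\xi a^*\omega$. So $\iota_\xi\gamma=0$, and hence $\iota_{J\xi}\gamma=0$. Being closed, $\gamma$ is then the pullback of its restriction to $Z\times\{e\}$, which is zero.

It follows that, if $\omega=dd^ch$ on a ball, the function $h(z)+\Psi(z,g)$ is psh on the product of this ball with $G$. The minimum principle of Kiselman and Loeb \cite{Kis,Lo} states that the infimum over $G$ of a $K$-invariant psh function on such a product is psh. This gives the first assertion.

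On $\pi^{-1}(D)$ we have $\Psi(z,g)=\rho(gz)-\rho(z)$. Since $\overline{Gz}$ meets $\Phi^{-1}(0)$, the infimum of $\rho$ on $Gz$ is $\bar\rho(\pi(z))$.
\end{proof}

\subsection{Shifting trick}

\emph{For the rest of Section~\ref{sec:semistability}, $N$ is a $\Phi$-complete K\"ahler Hamiltonian $G$-manifold.}

For $\mu\in\tgot^*_+$, let $F_\mu$ be the coadjoint orbit of $o_\mu:=-\mu$, with the K\"ahler structure whose moment map is the inclusion. Then $F_\mu=G/P_\mu$, where the stabilizer $P_\mu=K_\mu B$ of $o_\mu$ is a parabolic subgroup. The Kempf--Ness function of $F_\mu$ at $o_\mu$ restricts to a homomorphism $\chi_\mu:P_\mu\to\R$. It vanishes on $K_\mu$ and on $[B,B]$, and $\chi_\mu(e^{i\xi})=-\langle\mu,\xi\rangle$ for $\xi\in\tgot$. So its restriction to $B$ is linear in $\mu$.

We apply the preceding results to $Z=N\times F_\mu\simeq G\times_{P_\mu}N$, whose quotient is $N_\mu$, and we restrict them to $N\times\{o_\mu\}$. Since $G=KB$, the point $(x,o_\mu)$ is semistable if and only if $x$ belongs to
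$$
N^\mu:=\{x\in N:\ \overline{Bx}\cap\Phi^{-1}(\mu)\neq\emptyset\}.
$$
Thus $N^\mu$ is open and $P_\mu$-invariant. The orbit map of $\Phi^{-1}(\mu)$ extends to a $P_\mu$-invariant holomorphic map $\pi_\mu:N^\mu\to N_\mu$, and $\mathcal O_{N_\mu}=(\pi_{\mu*}\mathcal O)^{P_\mu}$. Over each stratum, $\pi_\mu$ has local holomorphic sections with values in $P_\mu\Phi^{-1}(\mu)$. They are obtained by moving those of $\pi$ into $N\times\{o_\mu\}$ with local sections of $G\to G/P_\mu$.

From now on, $\Psi$ denotes the Kempf--Ness function of $N$. The function
\begin{equation}\label{eq:u-mu}
u_\mu(x):=u(x,o_\mu)=\inf_{b\in B}\big(\Psi(x,b)+\chi_\mu(b)\big)\leq 0
\end{equation}
is $\omega$-psh on $N$. It vanishes exactly on $\Phi^{-1}(\mu)$, and
\begin{equation}\label{eq:cocycle}
u_\mu(px)=u_\mu(x)-\Psi(x,p)-\chi_\mu(p),\qquad p\in P_\mu .
\end{equation}
Let $f$ be a holomorphic map from a manifold to $N^\mu$ such that $\pi_\mu\circ f$ has values in a single stratum. By Lemma~\ref{lem:u}, the function $u_\mu\circ f$ is smooth and
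\begin{equation}\label{eq:pullback}
f^*\omega+dd^c(u_\mu\circ f)=(\pi_\mu\circ f)^*\omega_\mu .
\end{equation}

The function $r$ of (\ref{eq:complete}) induces a continuous proper function $r_\mu$ on $N_\mu$. On each stratum it is smooth and $|dr_\mu|\leq1$, by the second point of Theorem~\ref{theo:quotient}. The third point and Lemma~\ref{lem:u} show that $(\pi_\mu,u_\mu):N^\mu\to N_\mu\times\R$ is continuous and proper. Therefore
\begin{equation}\label{eq:h-mu}
h_\mu:=r_\mu\circ\pi_\mu-u_\mu\ :\ N^\mu\to[0,\infty)\quad\text{is continuous and proper.}
\end{equation}

\subsection{Semistable points of an analytic subset}

Let $X\subset N$ be a $B$-invariant irreducible analytic subset. Since $X$ is closed and $B$-invariant, we have $X_\mu=\pi_\mu(X\cap N^\mu)$. In particular, $\mu\in\Delta(X)$ if and only if $X\cap N^\mu\neq\emptyset$.

\begin{definition}
An open subset $W\subset X$ is \emph{thick} if, for every ball $D$ that is relatively compact in a chart of $X_{reg}$, the segment $[a,b]$ lies in $W$ for almost all $(a,b)\in D\times D$.
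\end{definition}

A thick set has full measure in $X$, and it is connected because $X_{reg}$ is connected. A finite intersection of thick sets is thick. A nowhere dense analytic subset of an open set is a countable union of submanifolds of real codimension at least two, so almost every segment misses it. Hence a thick set remains thick when such a subset is removed from it.

\begin{proposition}\label{prop:thick}
If $\mu\in\Delta(X)$, then $X\cap N^\mu$ is thick and irreducible.
\end{proposition}

\begin{proof}
Let $W$ be a connected component of $X_{reg}\cap N^\mu$. Let $E\subset W$ be the nowhere dense analytic subset outside which $\pi_\mu|_W$ takes values in its generic stratum.

The restriction of $u_\mu$ to $X_{reg}$ is $\omega$-psh and not identically $-\infty$. So $du_\mu$ is locally integrable on $X_{reg}$, and the positive current $\omega+dd^cu_\mu$ has locally finite mass on $X_{reg}$. On $W\setminus E$, the functions $u_\mu$ and $R=r_\mu\circ\pi_\mu$ are smooth, and (\ref{eq:pullback}) gives
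$$
dR\wedge d^cR\leq\pi_\mu^*\omega_\mu=\omega+dd^cu_\mu .
$$
Let $g$ be equal to $|dh_\mu|$ on $W\setminus E$ and to $0$ elsewhere. We have just shown that $g$ is locally integrable on the whole of $X_{reg}$.

Let $D$ be a ball as in the definition, and suppose that it meets $W$. By Fubini's theorem, for almost all $(a,b)\in(D\cap W)\times D$, the segment $[a,b]$ misses $E$ and $g$ is integrable on it. Suppose that such a segment leaves $W$, and let $c$ be the first point outside $W$. Then $h_\mu$ is bounded on $[a,c)$, so $c\in N^\mu$ by (\ref{eq:h-mu}). This is impossible, since $W$ is closed in $X_{reg}\cap N^\mu$. Hence $[a,b]\subset W$.

In particular, $W$ has full measure in every ball that it meets. Since $X_{reg}$ is connected, $W$ meets every ball. So $W$ is thick, and it is the only component of $X_{reg}\cap N^\mu$.
\end{proof}

\begin{proposition}\label{prop:X-mu}
Let $\mu\in\Delta(X)$. Then $X_\mu$ is an irreducible analytic subset of $N_\mu$. Let $d$ be its dimension, and let $X'_\mu$ be the intersection of $(X_\mu)_{reg}$ with the generic stratum of $X_\mu$. If $d\geq1$, then $(X_\mu,X'_\mu,\omega_\mu)$ is a complete K\"ahler space. For $k\geq1$,
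\begin{equation}\label{eq:vol}
\vol_k(X_\mu)=\begin{cases}+\infty&\text{if }k<d,\\ \frac1{d!}\int_{X'_\mu}\omega_\mu^d&\text{if }k=d,\\ 0&\text{if }k>d.\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
The set $G(X\times\{o_\mu\})$ is the image of the analytic set $\{(x,gB):g^{-1}x\in X\}$ under the proper map $N\times G/B\to N\times F_\mu$. So it is analytic, and so is the image $X_\mu$ of its semistable part. Moreover $X_\mu$ is irreducible, being the image of $X\cap N^\mu$.

Condition (b) of Definition~\ref{def:space} holds with $r_\mu$, and the potentials in (a) are the functions $\bar\rho$. Let $z$ be a local embedding of $N_\mu$, and let $C$ be a compact neighborhood in its domain. The differential of $z\circ\pi$ is bounded on the part of the zero level of $N\times F_\mu$ above $C$, which is compact. By the second point of Theorem~\ref{theo:quotient}, the same bound holds for $|dz|$ on all the strata in $C$. Condition (a) follows after rescaling $z$.

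If $k<d$, a Darboux chart of $X'_\mu$ contains arbitrarily many parallel symplectic $2k$-balls of the same size. The other two cases of (\ref{eq:vol}) hold because $X_\mu\setminus X'_\mu$ is analytic of dimension less than $d$.
\end{proof}

\subsection{Variation along a segment}

Let $\mu=t_0\mu_0+t_1\mu_1$, where $\mu_i\in\tgot^*_+$, $t_i>0$ and $t_0+t_1=1$. Then $K_\mu\subset K_{\mu_i}$ and $P_\mu\subset P_{\mu_i}$, and
\begin{equation}\label{eq:chi}
\chi_\mu=t_0\chi_{\mu_0}+t_1\chi_{\mu_1}\qquad\text{on }P_\mu .
\end{equation}
Consider the $P_\mu$-invariant open set $U=N^{\mu_0}\cap N^{\mu_1}$ and the open subset $U_\mu=(U\cap\Phi^{-1}(\mu))/K_\mu$ of $N_\mu$. The restriction of $t_0u_{\mu_0}+t_1u_{\mu_1}$ to $\Phi^{-1}(\mu)$ induces a function $\varphi:N_\mu\to[-\infty,0]$.

The inclusion in the first point below follows the idea of the Momentum Inclusion Lemma of \cite{HH96}, which is also used in \cite{PR}. The third point is modelled on the concave families of quasi-psh functions of \cite{RWN,DDL}.

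\begin{proposition}\label{prop:segment}
\begin{enumerate}
\item We have $U\subset N^\mu$ and $U=\pi_\mu^{-1}(U_\mu)$.
\item There are holomorphic maps $p_i:U_\mu\to N_{\mu_i}$ such that $\pi_{\mu_i}=p_i\circ\pi_\mu$ on $U$.
\item The function $\varphi$ is $\omega_\mu$-psh on every complex submanifold $S$ of a stratum of $N_\mu$. If $S\subset U_\mu$ and each $p_i(S)$ lies in a single stratum, then $\varphi|_S$ is smooth and
$$
\omega_\mu+dd^c\varphi=t_0\,p_0^*\omega_{\mu_0}+t_1\,p_1^*\omega_{\mu_1}\qquad\text{on }S.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:claim}
\overline{Bx}\cap U\cap\Phi^{-1}(\mu)\neq\emptyset\qquad\text{for all }x\in U.
\end{equation}
Consider on $B$ the functions $f_\nu=\Psi(x,\cdot)+\chi_\nu$. Both $f_{\mu_0}$ and $f_{\mu_1}$ are bounded below, and $f_\mu=t_0f_{\mu_0}+t_1f_{\mu_1}$. Let $(b_n)$ be a minimizing sequence for $f_\mu$. Then the sequences $f_{\mu_i}(b_n)$ are bounded. By (\ref{eq:cocycle}) and the invariance of $\pi_{\mu_i}$, the sequences $h_{\mu_i}(b_nx)$ are bounded too. So a subsequence of $(b_nx)$ converges to a point $y\in U$. Now $u_\mu(b_nx)\to0$ by (\ref{eq:u-mu}) and (\ref{eq:cocycle}). Upper semicontinuity gives $u_\mu(y)=0$, that is, $\Phi(y)=\mu$. This proves (\ref{eq:claim}).

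It follows that $U\subset N^\mu$ and $\pi_\mu(U)=U_\mu$. Conversely, let $x\in\pi_\mu^{-1}(U_\mu)$ and $y\in\overline{Bx}\cap\Phi^{-1}(\mu)$. Then $\pi_\mu(y)=\pi_\mu(x)\in U_\mu$, so $y\in U$. Since $U$ is open and $B$-invariant, $x\in U$. The first point is proved.

The map $\pi_{\mu_i}$ is $K_\mu$-invariant on $U\cap\Phi^{-1}(\mu)$, so it induces a continuous map $p_i:U_\mu\to N_{\mu_i}$. The equality $\pi_{\mu_i}=p_i\circ\pi_\mu$ extends to $U$ by (\ref{eq:claim}). The map $p_i$ is holomorphic because $\pi_{\mu_i}$ is $P_\mu$-invariant and $\mathcal O_{N_\mu}=(\pi_{\mu*}\mathcal O)^{P_\mu}$.

By (\ref{eq:cocycle}) and (\ref{eq:chi}), the function $t_0u_{\mu_0}+t_1u_{\mu_1}-u_\mu$ is $P_\mu$-invariant on $N^\mu$. Let $\sigma$ be a local holomorphic section of $\pi_\mu$ over $S$, with values in $P_\mu\Phi^{-1}(\mu)$. Then
$$
\varphi+u_\mu\circ\sigma=t_0\,u_{\mu_0}\circ\sigma+t_1\,u_{\mu_1}\circ\sigma .
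$$
The right side is $\sigma^*\omega$-psh, and $\omega_\mu=\sigma^*\omega+dd^c(u_\mu\circ\sigma)$ by (\ref{eq:pullback}). So $\varphi$ is $\omega_\mu$-psh. The last assertion follows from (\ref{eq:pullback}) applied to $\mu_i$ and $\sigma$, because $\pi_{\mu_i}\circ\sigma=p_i$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complexification of the action}\label{sec:complexification}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now drop the assumption that $G$ acts.

\begin{theorem}\label{theo:hat}
Let $N$ be a $\Phi$-complete K\"ahler Hamiltonian $K$-manifold.
\begin{enumerate}
\item There are a $\widehat\Phi$-complete K\"ahler Hamiltonian $G$-manifold $(\widehat N,\widehat\Phi)$ and a $K$-equivariant symplectomorphism $j:N\to\widehat N$ such that $\widehat\Phi\circ j=\Phi$.
\item For every $\bgot$-invariant irreducible analytic subset $X\subset N$, there is a $B$-invariant irreducible analytic subset $\widehat X\subset\widehat N$ such that
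$$
j\big(X\cap\Phi^{-1}(\tgot^*)\big)=\widehat X\cap\widehat\Phi^{-1}(\tgot^*).
$$
\end{enumerate}
\end{theorem}

The symplectic reduction of $N\times T^*K$ by $K$ is classically isomorphic to $N$. We perform this reduction with the K\"ahler structure of $T^*K\simeq G$, which changes the complex structure, as happens for K\"ahler cuts \cite{BGL}. The role of $\Phi$-completeness is to identify the result with the leaf space used to globalize local actions (see \cite{HI}).

\subsection{The manifold $\widehat N$}

Let $\kappa(ke^{i\xi})=\frac12|\xi|^2$. This function is $K\times K$-invariant, and $dd^c\kappa$ is a K\"ahler form on $G$ \cite{GSt}. The submanifold $\exp(i\kgot)$ is isotropic, since it is fixed by the antiholomorphic involution $ke^{i\xi}\mapsto e^{i\xi}k^{-1}$, which preserves $\kappa$.

We have $\kappa(g)=\frac12\operatorname{dist}(K,gK)^2$ in the non-positively curved space $G/K$. For $g=ke^{i\xi}$ and $\zeta\in\kgot$, the first variation formula and Hessian comparison give, at $s=0$,
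\begin{equation}\label{eq:kappa}
\tfrac{d}{ds}\kappa(ge^{-is\zeta})=-\langle\xi,\zeta\rangle,\quad
\tfrac{d^2}{ds^2}\kappa(ge^{-is\zeta})\geq|\zeta|^2,\quad
\tfrac{d}{ds}\kappa(e^{is\zeta}e^{i\xi})=\langle\xi,\zeta\rangle .
\end{equation}

Let $K$ act on $N\times G$ by $k\cdot(x,g)=(kx,gk^{-1})$. This action is free, and its moment map is $\Theta(x,ke^{i\xi})=\Phi(x)-\xi$. The quotient
$$
\widehat N:=\Theta^{-1}(0)/K
$$
is a K\"ahler manifold. Each $K$-orbit in $\Theta^{-1}(0)$ contains exactly one point of the form $(x,e^{i\Phi(x)})$. Hence $j(x)=[x,e^{i\Phi(x)}]$ is a diffeomorphism. It is symplectic because $\exp(i\kgot)$ is isotropic.

Left translations of $G$ by $K$ induce an action on $\widehat N$ by holomorphic isometries, for which $j$ is equivariant. By the last formula of (\ref{eq:kappa}), its moment map satisfies $\widehat\Phi\circ j=\Phi$. The function $(x,g)\mapsto r(x)$ descends through the Riemannian submersion $\Theta^{-1}(0)\to\widehat N$ to a function $\widehat r$, with $|d\widehat r|\leq1$ and $\widehat r\circ j=r$. So $\widehat N$ is $\widehat\Phi$-complete.

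\subsection{The action of $G$}

The action $k\cdot(x,g)$ extends to a local holomorphic action $h\cdot(x,g)=(hx,gh^{-1})$ of $G$. It is locally free, so its orbits are the leaves of a holomorphic foliation of $N\times G$.

\begin{proposition}\label{prop:q}
The orbit map $\Theta^{-1}(0)\to\widehat N$ extends to a holomorphic submersion $q:N\times G\to\widehat N$ whose fibers are the leaves.
\end{proposition}

\begin{proof}
For $m\in N\times G$, consider the endomorphism $H_m:\zeta\mapsto d\Theta(J\zeta_m)$ of $\kgot$. Since $\langle H_m\zeta,\zeta'\rangle$ is the scalar product of the tangent vectors $\zeta_m$ and $\zeta'_m$, it is symmetric. The inequality in (\ref{eq:kappa}) gives $H_m\geq\mathrm{Id}$. The vector field $v(m)=-J\big(H_m^{-1}\Theta(m)\big)_m$ is tangent to the leaves, and
$$
d\Theta(v)=-\Theta,\qquad |v|\leq|\Theta|,\qquad |H^{-1}\Theta|\leq|\Theta| .
$$
Along a trajectory $m_s=(x_s,g_s)$, $s\geq0$, starting at $m$, we have $\Theta(m_s)=e^{-s}\Theta(m)$. So the trajectory has length at most $|\Theta(m)|$, and $r(x_s)$ is bounded. The curve $g_s$ has finite length for a left invariant metric, so it stays in a compact subset of $G$. It follows from the formula for $\Theta$ that $\Phi(x_s)$ is bounded. By (\ref{eq:complete}), the trajectory stays in a compact set. Hence it exists for all $s\geq0$ and converges to a point $m_\infty\in\Theta^{-1}(0)$, with
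$$
\operatorname{dist}(m_s,m_\infty)\leq e^{-s}|\Theta(m)| .
$$
The convergence is locally uniform in $m$, so the map $q(m):=[m_\infty]$ is continuous. The end of the trajectory lies in a single plaque of a foliation chart at $m_\infty$. So $m$ and $m_\infty$ belong to the same leaf. As leaves are $K$-invariant, each fiber of $q$ is contained in a leaf.

Conversely, let $L$ be a leaf. Since $H$ is invertible, $\Theta|_L$ is a submersion. Thus $L\cap\Theta^{-1}(0)$ is a submanifold of $L$ of dimension $\dim K$, that is, a countable union of $K$-orbits. The set $q(L)$ is therefore countable. It is also connected, so it is a point.

Let $m\in\Theta^{-1}(0)$, and let $f$ be a holomorphic submersion defining the foliation near $m$. The tangent space of $\widehat N$ at $[m]$, with its complex structure, is identified with the orthogonal complement of the leaf at $m$. On this space, $df$ is a complex linear isomorphism. The same holds at the nearby points of $\Theta^{-1}(0)$. So $f$ induces a holomorphic chart of $\widehat N$, in which $q=f$. Thus $q$ is a holomorphic submersion near $\Theta^{-1}(0)$. Any point can be moved to $\Theta^{-1}(0)$ by a finite composition of local transformations from $G$. These are biholomorphic and preserve $q$, so $q$ is a holomorphic submersion everywhere.
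\end{proof}

Left translations of $G$ commute with the local action, so they permute the leaves. By Proposition~\ref{prop:q}, the formula $g'q(x,g)=q(x,g'g)$ defines a holomorphic action of $G$ on $\widehat N$, which extends that of $K$. This proves the first point of Theorem~\ref{theo:hat}.

\subsection{The subset $\widehat X$}

Let $\widetilde X=K\cdot(X\times B)\subset N\times G$. Since $K\cap B=T$ preserves $X$, we have
\begin{equation}\label{eq:tilde}
\widetilde X\cap(N\times B)=X\times B .
\end{equation}
Fix $m_0\in N\times B$. An element $h\in G$ close to $e$ can be written $h=kb$, with $k\in K$ and $b\in B$ close to $e$. For $m\in N\times B$ near $m_0$, we have $h\cdot m=k\cdot(b\cdot m)$. By (\ref{eq:tilde}) and the $\bgot$-invariance of $X$,
$$
h\cdot m\in\widetilde X\iff b\cdot m\in X\times B\iff m\in X\times B .
$$
Let $\mathfrak n$ be a complex complement of $\bgot$ in $\ggot$. The map $(\nu,m)\mapsto e^\nu\cdot m$ is a local biholomorphism from $\mathfrak n\times(N\times B)$ to $N\times G$ at $(0,m_0)$. It identifies $\mathfrak n\times(X\times B)$ with $\widetilde X$ near this point. Since $K\cdot(N\times B)=N\times G$, we conclude that $\widetilde X$ is analytic. The same equivalence shows that its intersection with each leaf is open and closed in that leaf. So $\widetilde X$ is a union of leaves.

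By Proposition~\ref{prop:q}, the set $\widehat X:=q(\widetilde X)=q(X\times B)$ is analytic, and $q^{-1}(\widehat X)=\widetilde X$. It is irreducible and $B$-invariant, because $X\times B$ is. If $\Phi(x)\in\tgot^*$, then $e^{i\Phi(x)}\in B$. So (\ref{eq:tilde}) shows that $j(x)\in\widehat X$ if and only if $x\in X$. This completes the proof of Theorem~\ref{theo:hat}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convexity and concavity properties of the moment map}\label{sec:convexity}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $N$ be a $\Phi$-complete K\"ahler Hamiltonian $K$-manifold, and let $X$ be a $\bgot$-invariant irreducible analytic subset. By Theorem~\ref{theo:hat}, we have $\Delta(X)=\Delta(\widehat X)$, and $j$ induces isomorphisms of stratified symplectic spaces $N_\mu\simeq\widehat N_\mu$ that send $X_\mu$ onto $\widehat X_\mu$. By Proposition~\ref{prop:X-mu}, each non-empty $X_\mu$ is thus an irreducible complex space; in particular, it is connected. The following statement contains Theorem A.

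\begin{theorem}\label{theo:main}
Let $\mu_0,\mu_1\in\Delta(X)$ and $\mu=t_0\mu_0+t_1\mu_1$, where $t_i>0$ and $t_0+t_1=1$. Then $\mu\in\Delta(X)$ and $\dim X_\mu\geq\dim X_{\mu_i}$ for $i=0,1$. Moreover, for every $k\geq1$,
\begin{equation}\label{eq:main}
\vol_k(X_\mu)^{1/k}\ \geq\ t_0\vol_k(X_{\mu_0})^{1/k}+t_1\vol_k(X_{\mu_1})^{1/k}.
\end{equation}
\end{theorem}

In the setting of \cite{PR}, the volumes can be infinite when $\Phi$ is not proper. Finite volumes are then obtained by passing to a general fiber over the affine quotient.

\begin{corollary}\label{coro:VM}
Let $V$ be a Hermitian $G$-module and $M$ a compact K\"ahler Hamiltonian $G$-manifold. Let $X\subset V\times M$ be a $B$-invariant irreducible analytic subset. Then $\Delta(X)$ is closed and convex. For almost every $x\in X$, each irreducible component $X'\ni x$ of the fiber of $X\to V\quot G$ through $x$ satisfies $\Delta(X')=\Delta(X)$, and all its reduced spaces are compact.
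\end{corollary}

The hypothesis of $\Phi$-completeness cannot be dropped from either part of Theorem A.

\begin{example}
For the standard action of $(S^1)^2$ on $(\C^*)^2$, the preimage under $\Phi$ of a non-convex domain contained in the moment image is a K\"ahler Hamiltonian manifold with non-convex moment set.

Concavity can fail even when $G$ acts. Let $\C^*$ act on $N=\{|z_1z_2|<1\}\subset\C^2$ with weights $(1,-1)$. In the action variables $a_i=\frac12|z_i|^2$, we have $\Phi=a_2-a_1$ and $N=\{4a_1a_2<1\}$. Hence
$$
\vol_1(N_\mu)=\pi\big(\sqrt{1+\mu^2}-|\mu|\big),\qquad\mu\in\R ,
$$
and this function is not even log-concave.
\end{example}

We now place these results among the earlier ones. For symplectic manifolds, the convexity of $\Delta(N)$ is due to Atiyah, Guillemin--Sternberg and Kirwan \cite{Kir} in the compact case, and was extended to proper moment maps in \cite{HNP,LMTW}. Heinzner and Huckleberry \cite{HH96} proved it for K\"ahler spaces with a regular action of $G$. They need no completeness, so their theorem and the first part of Theorem A are independent. Subsets invariant under $B$ were introduced by Guillemin and Sjamaar \cite{GSj} in the compact integral case, and were then treated on $V\times M$ in \cite{PR}. For free torus actions with Lagrangian orbits, the link between completeness and convexity is known from Hessian geometry \cite{Sh}.

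The concavity of volumes goes back to Graham \cite{Gr}, who already used the Khovanski\u{\i}--Teissier inequality, and to Okounkov \cite{Ok}. Both work with compact spaces invariant under the whole group. By an example of Karshon \cite{Ka}, it fails for compact symplectic manifolds, so the K\"ahler hypothesis is needed.

\subsection{Proof of Theorem~\ref{theo:main}}

Replacing $(N,X)$ by $(\widehat N,\widehat X)$, we may assume that $G$ acts. We use the notation of Propositions~\ref{prop:X-mu} and~\ref{prop:segment}.

\medskip

{\em Step 1: convexity.} The sets $X\cap N^{\mu_0}$ and $X\cap N^{\mu_1}$ are thick by Proposition~\ref{prop:thick}, so they intersect. Since $U\subset N^\mu$, the set $X\cap N^\mu$ is not empty. Hence $\mu\in\Delta(X)$.

\medskip

{\em Step 2: a common open set.} For $\nu\in\{\mu_0,\mu_1,\mu\}$, let $W_\nu=X\cap\pi_\nu^{-1}(X'_\nu)$. It is the complement of a proper analytic subset in the irreducible thick set $X\cap N^\nu$. So the sets $W_\nu$ and their intersection $W$ are thick. Put $Y_1=X_\mu\cap U_\mu$. By Proposition~\ref{prop:segment}, we have $Y_1=\pi_\mu(X\cap U)$ and $p_i(Y_1)\subset X_{\mu_i}$. Define
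$$
O=Y_1\cap X'_\mu\cap p_0^{-1}(X'_{\mu_0})\cap p_1^{-1}(X'_{\mu_1}).
$$
Then $Y_1\setminus O$ is analytic in $Y_1$, and $O=\pi_\mu(W)$. As $W$ is connected and dense in $X$, the open set $O$ is connected and dense in $Y_1$.

\medskip

{\em Step 3: the set $p_i(O)=\pi_{\mu_i}(W)$ has full measure in $X'_{\mu_i}$.} Let $n=\dim X$ and $d_i=\dim X_{\mu_i}$. We may assume that $d_i\geq1$. Every fiber of $\pi_{\mu_i}:W_{\mu_i}\to X'_{\mu_i}$ is a non-empty analytic set of dimension at least $n-d_i$. So it has positive Hausdorff measure $\mathcal H^{2(n-d_i)}$.

On the other hand, $\mathcal H^{2n}(W_{\mu_i}\setminus W)=0$, and $\pi_{\mu_i}$ is locally Lipschitz. By Eilenberg's coarea inequality \cite[2.10.25]{Fe}, almost every fiber meets $W_{\mu_i}\setminus W$ in a set that is null for $\mathcal H^{2(n-d_i)}$. Hence almost every fiber meets $W$, as claimed.

Let $d=\dim X_\mu=\dim O$. It follows that $d_i\leq d$. If $d\geq1$, it also follows that
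\begin{equation}\label{eq:area}
\int_O(p_i^*\omega_{\mu_i})^d\ \geq\ d!\,\vol_d(X_{\mu_i}).
\end{equation}
Indeed, this is the change of variables formula when $d_i=d$, and the right side vanishes when $d_i<d$.

\medskip

{\em Step 4: the inequality.} By (\ref{eq:vol}), the left side of (\ref{eq:main}) is infinite if $k<d$, and the right side is zero if $k>d$. Suppose that $k=d$. We apply Theorem~\ref{theo:BM} to the complete K\"ahler space $(X_\mu,X'_\mu,\omega_\mu)$, the open sets $Y_1$ and $O$, the function $\varphi$, and
$$
\tau_i=t_i\,p_i^*\omega_{\mu_i},\qquad R=t_0R_0+t_1R_1,\qquad\text{where }R_i=r_{\mu_i}\circ p_i .
$$
The hypotheses on $\varphi$ hold by the third point of Proposition~\ref{prop:segment}. Since $|dr_{\mu_i}|\leq 1$, convexity gives
$$
dR\wedge d^cR\leq\sum_it_i\,dR_i\wedge d^cR_i\leq\tau_0+\tau_1 .
$$
A point $y\in O$ is the image of some $x\in X\cap U\cap\Phi^{-1}(\mu)$, and then
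$$
R(y)-\varphi(y)=t_0\,h_{\mu_0}(x)+t_1\,h_{\mu_1}(x).
$$
By (\ref{eq:h-mu}), an upper bound on this quantity confines $x$ to a compact subset of $X\cap U$, hence $y$ to a compact subset of $Y_1$. So Theorem~\ref{theo:BM} applies. Together with (\ref{eq:vol}) and (\ref{eq:area}), it gives (\ref{eq:main}). \qed

\subsection{Proof of Corollary~\ref{coro:VM}}

The manifold $N=V\times M$ is complete, so $\Delta(X)$ is convex. By the Kempf--Ness theorem, $0$ is the only common zero of the moment map of $V$ and of a system of homogeneous generators of $\C[V]^G$ of positive degree. By homogeneity, these functions together define a proper map on $V$. Hence $\Phi$ is proper on each fiber of $V\times M\to V\quot G$.

Let $\{\nu_k\}$ be a countable dense subset of $\Delta(X)$. By Proposition~\ref{prop:thick}, almost every $x\in X$ belongs to all the sets $N^{\nu_k}$. Take such a point, and let $X'$ be as in the statement. It is $B$-invariant because $B$ is connected. So it contains $\overline{Bx}$, and $\Delta(X')$ contains every $\nu_k$. Since $\Phi$ is proper on $X'$, the reduced spaces of $X'$ are compact and $\Delta(X')$ is closed. We obtain $\overline{\Delta(X)}\subset\Delta(X')\subset\Delta(X)$. \qed

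\subsection{Proof of Theorem B}

The set
$$
C=\big\{(\mu,y)\in\Delta\times\R^d:\ 0<2\pi y_l<f(\mu)\ \text{ for }1\leq l\leq d\big\}
$$
is open and convex. Choose a smooth proper function $h:C\to[1,\infty)$ with positive definite Hessian. Let $(H_{ab})$ be the Hessian of $h^2$, and $(H^{ab})$ its inverse. On the manifold $S=C\times T\times(S^1)^d$, with action-angle coordinates $(x_a,\theta_a)$, the metric
$$
\sum_{a,b}\big(H_{ab}\,dx_a\,dx_b+H^{ab}\,d\theta_a\,d\theta_b\big)
$$
is K\"ahler and invariant under the torus \cite{Gu}. The moment map of $T$ is the coordinate $\mu$. Since $H\geq2\,dh\otimes dh$, we have $|dh|\leq1$.

The symplectic submanifold $Z=K\times\operatorname{int}\tgot^*_+$ of $T^*K$ has a compatible $K\times T$-invariant complex structure. When $K$ is semisimple and simply connected, it is that of $G/[B,B]$, see \cite[Section~6]{GJS}. The general case follows by taking the product with a complex torus $(\C^*)^l$ and dividing by a finite central subgroup.

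Let $N$ be the K\"ahler reduction of $Z\times S$ by the free action of $T$. Then $N\simeq K\times_TS$, with moment map $[k,s]\mapsto k\mu(s)$. The function $h$ descends to a proper function on $N$ with $|dh|\leq1$, so $N$ is complete. We have $\Delta(N)=\Delta$, and $N_\mu$ is the manifold $(0,f(\mu)/2\pi)^d\times(S^1)^d$ with its standard symplectic form. Its volume is $f(\mu)^d$. \qed

\subsection{Proof of Theorem C}

We use the principal cross-section theorem \cite[Theorem~3.1]{LMTW}, which holds for any connected Hamiltonian manifold. It provides an open face $\sigma$ of $\tgot^*_+$ such that $S=\Phi^{-1}(\sigma)$ is a connected symplectic submanifold, $K_\sigma$ acts on $S$ through a torus, and $KS\simeq K\times_{K_\sigma}S$ is open and dense in $N$. The complement of $KS$ is real analytic in the charts of the local normal form, so it has measure zero.

Let $a$ be the dimension of the torus that acts effectively on $S$. It is also the dimension of the affine hull of $\Delta(N)$. Write $\dim_\R S=2a+2d$ and $\dim_\R K/K_\sigma=2p$, so that $n=a+d+p$. For $\mu\in\sigma$, the symplectic volume of $K\mu$ is a product $\Pi(\mu)$ of $p$ linear forms that are non-negative on $\tgot^*_+$.

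By Sard's theorem and integration along the fibers \cite{DH}, the Duistermaat--Heckman measure has density
$$
F(\mu)=\Pi(\mu)\,\vol_d(N_\mu)
$$
on $\Delta(N)$, for a suitable Lebesgue measure on the affine hull. When $d=0$, the last factor is to be read as $1$, because $N_\mu$ is connected.

By Theorem A, the function $F$ is a constant times a product of $p+d$ non-negative concave functions on the convex set $\Delta(N)$. So it is log-concave, and
$$
F\big(\mu_0+s(\mu-\mu_0)\big)\geq s^{p+d}F(\mu)\qquad\text{for }\mu\in\Delta(N),\ 0<s\leq1 .
$$
Integrating over $\Delta(N)\cap\{|\mu-\mu_0|\leq R\}$ and changing variables, we get
$$
\Vol\{|\Phi_+-\mu_0|\leq sR\}\ \geq\ s^{n}\,\Vol\{|\Phi_+-\mu_0|\leq R\}.
$$
This is the required monotonicity. If $\Phi$ is proper, these volumes are finite, and the last assertion follows. \qed

\end{document}
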